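# Ultraviolet cutoffs without a photon mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** A momentum cutoff kept at a finite physical value breaks gauge invariance and can give the photon a mass far above the experimental limit. Chankowski, Lewandowski and Meissner conjectured that local counterterms repair this order by order in the inverse cutoff. We prove the conjecture to all loop orders, for every compact gauge group with anomaly-free matter, and in a stronger form. The counterterms sum to entire functions of the momenta, for which the quantum master equation holds exactly at finite cutoff. They are polynomial in the masses, and each contains a gauge field or a ghost, so the cutoff matter action, renormalizable or not, is left unchanged. No continuum limit is used. We illustrate the mechanism by computing the one-loop photon mass term of QED in closed form.

&nbsp;

If quantum field theory is an effective description of some finite theory, its cutoff $\Lambda$ is a physical scale, and any damage it does to gauge invariance is a real effect. Chankowski, Lewandowski and Meissner [1] showed that, with the exponential cutoff developed in [2], the standard counterterms leave a photon mass of order $(\alpha/4\pi)^{1/2}M_{\rm top}^2/\Lambda$. For $\Lambda$ at the Planck scale this exceeds the experimental limit by nine orders of magnitude. They conjectured that further local counterterms restore the Slavnov-Taylor identities order by order in $1/\Lambda$, and expected these terms to be non-polynomial in the scalar fields. In this note we prove the conjecture and find that polynomials suffice at every order.

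Earlier results are of three kinds. Flow equations restore the identities as $\Lambda\to\infty$ [3], with an improved rate of convergence in scalar theories and QED [4]; anomaly cancellation in nonrenormalizable theories has likewise been proved with the regulators removed [5]. Secondly, the Wilson action of a renormalized gauge theory obeys an exact, deformed BRST identity [6,7]. There $\Lambda$ is a floating scale on which observables do not depend, an interpretation that [1] explicitly sets aside. Thirdly, exact invariance at a true cutoff has been obtained on the lattice [8] and in nonlocal regularization, where the required measure factor was constructed for QED [9] and computed at order $g^2$ for Yang-Mills theory [10]. The Wilsonian and nonlocal constructions start from a local gauge theory, which dictates the matter vertices. What is new here is that the matter theory, with all its finite-cutoff effects, is an arbitrary input, and is gauged exactly at the same cutoff.

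We work in Euclidean space. The gauge group $G$ is compact and connected, and its antihermitian generators $T_a$ include the couplings. The fields $\Phi$ are the gauge field $A_\mu$, the ghost $c$, real scalars $\phi$, and $\psi$, which collects left-handed Weyl fermions and their conjugates. The rule $k_\mu\to k_\mu\exp(k^2/2\Lambda^2)$ of [1,2] divides each kinetic operator by

$$
\chi=e^{-k^2/\Lambda^2}\quad(A,c,\phi),\qquad \chi=e^{-k^2/2\Lambda^2}\quad(\psi). \tag{1}
$$

We put $C=(1-\chi)/k^2$. Each field has a BRST source $K_\Phi$, and as in [7] we use the smeared antifields $\Phi^*=\chi K_\Phi$. The complete bare action is sought in the form

$$
S=\int\Big(\tfrac14F_{\mu\nu}\chi^{-1}F_{\mu\nu}+K_{A_\mu}\partial_\mu c+\tfrac12\partial_\mu\phi\,\chi^{-1}\partial_\mu\phi+\tfrac12\psi\,\chi^{-1}\mathcal K\psi\Big)+V[\Phi,\Phi^*], \tag{2}
$$

where $F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu$ and $\mathcal K$ is the free massless Weyl operator. The interaction $V=V_0+\hbar V_1+\dots$ is a formal series in $\hbar$ and in the number of legs. We call it *quasi-local* if each vertex function is entire and obeys

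$$
|f(p)|\le a\,(1+|p|)^b\exp\big(a|{\rm Im}\,p|^2\big), \tag{3}
$$

with $a,b$ depending on the vertex. "Invariant" will refer to Euclidean rotations and rigid $G$ transformations. BRST symmetry of the quantum theory is expressed by the master equation [11]

$$
\sum_\Phi\int\delta_\Phi S\,\delta_{K_\Phi}S-\hbar\Delta S=0,\qquad 
\Delta=\sum_\Phi\int\delta_\Phi\delta_{K_\Phi}=\sum_\Phi\int\delta_\Phi\,\chi\,\delta_{\Phi^*}, \tag{4}
$$

where $\delta_\Phi$ is the left functional derivative. Our result is the following.

*Suppose that ${\rm tr}\,T_a\{T_b,T_c\}=0$ on the left-handed fermions. Let $U[\phi,\psi]=U_0+\hbar U_1+\dots$ be any invariant quasi-local functional in which $U_0$ consists of ordinary mass terms and of vertices with at least three legs. Then (4) has an invariant quasi-local solution, exact in $\Lambda$ and to all orders in $\hbar$, with these properties:*

1. *$V=U$ at $A=c=0$, and the mass terms are the only two-leg vertices of $V_0$.*
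2. *Each vertex of $V$ depends polynomially on the masses and on the other vertices of $U$.*
3. *If $U_0$ contains no derivatives, then $S$ at $\hbar=0$ differs from the classical BRST-invariant action by $O(\Lambda^{-2})$.*

This contains the conjecture of [1]. In terms of bare fields, the matter part of the action of [1,2] has the form (2) with a polynomial $U$. The difference between $S$ and that action is therefore a set of counterterms, each containing a gauge field or a ghost. With the dimensions $[c]=0$ and $[\Phi^*]=4-[\Phi]$, a monomial of dimension $d$ in the convergent Taylor expansion of a vertex has the coefficient $\Lambda^{4-d}$ times a polynomial in $m/\Lambda$, where $m$ stands for the masses. Hence only finitely many local monomials occur at each order in $\hbar$ and $1/\Lambda$.

The proof is an induction on the number of loops and, at each loop order, on the number of legs. Besides functionals we need *densities*, that is, operators at $x=0$. They have vertex functions of class (3) but no momentum-conserving delta function. Every functional is the integral of a density. Field-independent terms are kept, as multiples of the volume. The class (3) contains polynomials, $\chi$ and $C$. It is closed under products, under derivatives (by Cauchy's formula), under real linear substitutions of the momenta and their averages over compact parameter sets, and under loop integrals containing a factor $\chi(k)$. We use no other operations, so all integrals in the construction converge absolutely.

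Equation (4) can be written as $(Q-\hbar\Delta)e^{-V/\hbar}=0$, where $Q$ is the odd derivation

$$
QA_\mu=\partial_\mu c,\quad QA^*_\mu=-\partial_\nu F_{\nu\mu},\quad Qc^*=\partial_\mu A^*_\mu,\quad Q\phi^*=-\partial^2\phi,\quad Q\psi^*=\mathcal K\psi . \tag{5}
$$

We shall solve a more restrictive equation, which also controls the constant mode of the ghost. Let $\Delta_1=\sum\int\delta_\Phi\delta_{\Phi^*}$, and define

$$
\begin{aligned}
\mu_a&=\sum_\Phi(-1)^{|\Phi|}\int\Phi^*T_a\Phi,\\
\mathcal P&=\int\Big(\tfrac12\delta_{A_\mu}(C\delta_{\mu\nu}+C^2\partial_\mu\partial_\nu)\delta_{A_\nu}+\delta_c\,C\,\partial_\mu\delta_{A^*_\mu}
+\tfrac12\delta_\phi C\delta_\phi-\tfrac12\delta_\psi(1-\chi)\mathcal K^{-1}\delta_\psi\Big).
\end{aligned} \tag{6}
$$

All kernels in $\mathcal P$ are of class (3). The graded commutators are

$$
[Q,\Delta_1]=[Q,\mu_a]=0,\qquad[\Delta_1,\mu_a]=\mathbf T_a,\qquad[\mathcal P,Q]=\Delta_1-\Delta, \tag{7}
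$$

where $\mathbf T_a$ generates rigid $G$ transformations of fields and antifields. There is no constant term in $[\Delta_1,\mu_a]$, because $T_a$ is traceless on each of $A,c,\phi,\psi$. In $[\mathcal P,Q]$ the first term of $\mathcal P$ gives $\delta_A(1-\chi+C\partial\partial)\delta_{A^*}$, while the second cancels the $C\partial\partial$ piece and supplies $\delta_c(1-\chi)\delta_{c^*}$.

Now introduce a constant commuting parameter $u^a$, of ghost number 2 and dimension 0, in the adjoint representation. This is the Cartan model of equivariant cohomology; for related treatments of constant ghosts see [12]. Put

$$
\begin{aligned}
D&=e^{\hbar\mathcal P}\big(Q-\hbar\Delta_1+\hbar^{-1}u^a\mu_a\big)e^{-\hbar\mathcal P}=\hbar^{-1}u^a\mu_a+Q'-\hbar\Delta',\\
Q'&=Q+u^a[\mathcal P,\mu_a],\qquad \Delta'=\Delta-\tfrac12u^a[\mathcal P,[\mathcal P,\mu_a]] .
\end{aligned} \tag{8}
$$

By (7), $D^2=-u^a\mathbf T_a$. This vanishes on invariant expressions, since $u^aT_au=0$. All these operators are at most quadratic in fields and derivatives, so (7) and (8) are matrix identities at fixed momentum. The undamped operators $\Delta_1$ and $\mathcal P$ serve only to derive them.

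The operator $D$ itself acts on quasi-local expressions. Indeed, the double commutator in (8) arises only from $A^*T_aA$, and its kernel is proportional to

$$
Ck_\mu\,(C\delta_{\mu\nu}-C^2k_\mu k_\nu)=\chi\,C^2k_\nu .
$$

Thus every loop closed by $\Delta'$ carries a factor $\chi$. This is the reason for the $C^2$ term in (6).

Let $\{X,Y\}=\Delta'(XY)-(\Delta'X)Y-(-1)^{|X|}X\Delta'Y$. For an invariant functional $W$ of ghost number zero, polynomial in $u$ at each order, define

$$
\begin{aligned}
E&=-\hbar\,e^{W/\hbar}De^{-W/\hbar}=-u^a\mu_a+Q'W+\tfrac12\{W,W\}-\hbar\Delta'W,\\
\hat s&=Q'+\{W,\cdot\}-\hbar\Delta' .
\end{aligned} \tag{9}
$$

Applying $D^2=0$ to $e^{-W/\hbar}$ and to $Xe^{-W/\hbar}$ gives

$$
\hat sE=0,\qquad \hat s^2X=-\{E,X\}. \tag{10}
$$

We shall solve $E=0$. Then $V=W|_{u=0}$ solves (4).

From now on all expressions are invariant, each $u$ counts as a leg, and $O(N)$ denotes terms with at least $N$ legs. We take

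$$
W_0=\int u^ac^*_a+\text{mass terms}+O(3),\qquad s=Q'+\{W_0,\cdot\}. \tag{11}
$$

The operator $s$ never lowers the number of legs. The part which preserves it is $s_0=\gamma+\tau$, where

$$
\gamma A_\mu=\partial_\mu c,\qquad \gamma c=u, \tag{12}
$$

and $\tau$ acts on the antifields as in (5), with the mass terms added. One has $\gamma^2=s_0^2=0$. Assign antifield number 2 to $c^*$ and 1 to the other antifields, and pure ghost number 1 to $c$ and 2 to $u$. The ghost number is the pure ghost number minus the antifield number. The operator $\gamma$ preserves the antifield number and $\tau$ lowers it by one.

We need three facts about these operators. Their proofs adapt standard tools of local BRST cohomology [13] to the class (3).

**(A)** *A $\gamma$-closed density of positive pure ghost number is $\gamma$-exact.*

Define an odd derivation $\sigma$, vanishing on all other variables, by

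$$
\sigma c(y)=\int_0^1dt\;y_\mu A_\mu(ty),\qquad\sigma u=c(0).
$$

On a ghost leg it replaces the vertex function $f(p)$ by $-i\int_0^1dt\,(\partial_\mu f)(tp)$, so it preserves (3). The derivation $L=[\gamma,\sigma]$ is the identity on $c$ and $u$. On $A$ it is the projector $A_\mu\mapsto\partial_\mu\int_0^1dt\,y\cdot A(ty)$. It is therefore a sum of commuting projectors, one for each such leg. On $N$-leg terms containing $c$ or $u$ its eigenvalues lie in $\{1,\dots,N\}$, so $L^{-1}$ is a polynomial in $L$. Hence $\gamma X=0$ implies $X=\gamma(\sigma L^{-1}X)$.

**(B)** *A $\gamma$-closed functional with $N$ legs and ghost number $g=0$ or $1$ is the integral of a $\gamma$-closed density, except that for $g=1$, $N=3$ one may first have to subtract*

$$
\alpha_\kappa=\kappa_{abc}\int c^a\,dA^b\wedge dA^c,\qquad\kappa\ \text{totally symmetric}. \tag{13}
$$

Suppose first that the functional $X$ has $r\ge1$ legs which are matter fields or antifields. Denote these by $\varphi$. As $\gamma$ does not act on them, $r^{-1}\sum\varphi(0)\,\delta X/\delta\varphi(0)$ is the required density.

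For terms built from $A,c,u$ alone we use form-valued densities. On these the exterior derivative $d$ is multiplication by $iP_\mu dx^\mu$, where $P$ is the total momentum. Its anticommutator with $-i\,\partial^2/\partial P_\mu\partial(dx^\mu)$, acting on $q$-forms, is $P\cdot\partial_P+4-q$. This operator is inverted by $f\mapsto\int_0^1dt\,t^{3-q}f(tP)$, provided that $f$ vanishes at $P=0$ when $q=4$. So a $d$-closed form of degree $q<4$ is $d$-exact apart from its field-independent part, and a 4-form with zero integral is $d$-exact.

Starting from a density $\omega^4$ for $X$, we can therefore solve $\gamma\omega^q+d\omega^{q-1}=0$ for $q=4,3,2,1$. No field-independent part obstructs this, since there are no rotation-invariant constant forms of degree 1, 2 or 3. At the bottom, $\gamma\omega^0$ is $d$-closed and hence field-independent. It is a polynomial of degree $N$ in $u$, with ghost number $g+5$. It thus vanishes unless $g=1$ and $N=3$.

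In that case $\gamma\omega^0=\kappa_{abc}u^au^bu^c$, which we remove by subtracting (13). Indeed, the descent of (13), with indices contracted with $\kappa$, is

$$
c\,dA\,dA,\quad -uA\,dA,\quad -uc\,dA,\quad uuA,\quad uuc .
$$

Once $\gamma\omega^0=0$, (A) gives $\omega^0=\gamma\eta^0$, and $\omega^1-d\eta^0$ is $\gamma$-closed. Repeating this step we reach a $\gamma$-closed $\omega^4-d\eta^3$, which proves (B).

**(C)** *An $s_0$-closed density or functional of ghost number 1 with $N$ legs equals $s_0Y$, up to a term (13) for functionals with $N=3$. Every term of $Y$ contains $A$ or $c$.*

The component of highest antifield number $j$ is $\gamma$-closed and has pure ghost number $j+1>0$. By (A) and (B) it equals $\gamma Y$, apart from (13), and $Y$ contains $A$ or $c$ because $\sigma$ produces one of them. Subtracting $s_0Y$ lowers $j$, so the process terminates.

We can now construct the tree-level action. Let $I$ be the classical action, with antifields, of the gauge field minimally coupled to massless matter. Its BRST transformations are $A\mapsto\partial c+[A,c]$, $c\mapsto-\frac12[c,c]$, $\phi\mapsto-c^aT_a\phi$ and $\psi\mapsto-c^aT_a\psi$, so that $\int\delta I/\delta c^a=\mu_a$. Start from

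$$
W_0=I-I_{\rm free}+U_0+\int u^ac^*_a . \tag{14}
$$

The tree-level part $E_0$ of $E$ is then $O(3)$. If $E_0=O(N)$, its $N$-leg part is $s_0$-closed by (10). By (C) we cancel it by adding an $N$-leg term to $W_0$, and we proceed to $N+1$.

It remains to exclude (13) at $N=3$. Call matter fields and their antifields *matter legs*. The recursion never produces a term with exactly one matter leg, so the terms with at most two matter legs obey closed equations. Among these terms, the ones without fermions are even under spatial reflections. This is true in (14), and all our operations commute with reflections. Since (13) is odd, it does not occur. Thus $E_0=0$ can be solved, and then $s^2=0$.

If $U_0$ has no derivatives, (14) solves $E_0=0$ when $\chi=1$ and $C=0$. All corrections are then $O(\Lambda^{-2})$, which is property 3.

For a functional $X$ of ghost number 1, let $\kappa[X]$ be the totally symmetric part of the coefficient of $\int c^a\,dA^b\wedge dA^c$ in its Taylor expansion. Then

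$$
\kappa[sY]=0\quad\text{for every functional }Y. \tag{15}
$$

To see this, note that the matter-free part of $sY$ depends only on the matter-free part of $Y$, through a map that commutes with reflections. A reflection-odd term contains an $\epsilon$ tensor and needs at least three field legs. So only $s_0$ acting on three-leg terms can contribute. The operator $\tau$ produces a factor $\partial_\nu F_{\nu\mu}$, with two derivatives on one leg, and cannot give (13). The operator $\gamma$ would have to act on $b_{abc}\int A^a\wedge A^b\wedge dA^c$. But $b$ is antisymmetric in $a,b$, so the result has no totally symmetric part.

Applying (C) repeatedly to the terms with the fewest legs, and using (15), we obtain two statements.

**(D)** *If a density $X$ of ghost number 1 obeys $sX=O(N)$, then $X=sY+O(N)$. If $sX=0$, then $X=sY$.*

**(E)** *An $s$-closed functional $X$ of ghost number 1 equals $sY+\alpha_{\kappa[X]}+O(4)$, and equals $sY$ if $\kappa[X]=0$. Every term of $Y$ contains $A$ or $c$.*

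We also need the analogue at ghost number zero.

**(F)** *An $s$-closed functional of ghost number 0 equals $\int\mathcal O+sB$, where $\mathcal O$ is an $s$-closed density.*

Consider its terms with the lowest number $N$ of legs. Those with antifields have positive pure ghost number, and are removed as in (C) by subtracting an $s$-exact functional. What remains at $N$ legs is $\gamma$-closed and free of antifields, so by (B) it has a density $\mathcal O'$ with $s_0\mathcal O'=0$. The closed density $s\mathcal O'$ is $O(N+1)$. By (D) it equals $sY$, and the construction gives $Y=O(N+1)$. We subtract $\int(\mathcal O'-Y)$ and pass to $N+1$ legs. This proves (F).

We turn to the loop expansion. Suppose that $W$, with the term $\hbar^nU_n$ included, satisfies

$$
E=\hbar^n\mathcal A+O(\hbar^{n+1}),\qquad n\ge1 .
$$

Then $s\mathcal A=0$ by (10), and adding $\hbar^nY$ to $W$ changes $\mathcal A$ by $sY$. By (E), the induction can be continued without changing the matter action if $\kappa[\mathcal A]=0$.

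For $n=1$ we have $\mathcal A=sU_1-\Delta'W_0$. By (15), $\kappa[\mathcal A]$ comes from tree vertices with legs $c,A,A$ and one field-antifield pair, which is closed into a loop. Pairs from the gauge and scalar sectors give reflection-even terms and do not contribute.

For a fermion pair, recall that the tree-level recursion only glues vertices together and acts on their momenta and Lorentz indices. The internal indices of the vertex therefore form a tree built from generators, structure constants and the Weyl mass matrices $M,M^\dagger$. Symmetrization in $a,b,c$ removes every term with a structure constant. Invariance of the mass term, $MT_a=-T_a^{\rm T}M$, lets us move the generators past the mass matrices. We are left with a linear combination of

$$
t_r={\rm tr}\,\big[T_{(a}T_bT_{c)}(M^\dagger M)^r\big],\qquad r\ge0 .
$$

Here $t_0=0$ by hypothesis. For $r\ge1$, move one factor $M$ through the three generators and transpose, using $M^{\rm T}=M$. This gives $t_r=-t_r$. Hence $\kappa[\mathcal A]=0$ at one loop.

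For $n\ge2$ we use a scaling identity. The idea of comparing the anomaly with insertions of invariant densities comes from algebraic proofs of the Adler-Bardeen theorem [14]. By (E) we may assume that $\mathcal A=\alpha_\kappa+O(4)$.

Let $\mathcal N$ count fields and antifields, but not $u$. Put $\mathcal D=\mathcal N-2+2\hbar\partial_\hbar$ and $X=\mathcal DW$. Each term of (9) is homogeneous with respect to $\mathcal D$, and $\mathcal D\mu_a=0$. Therefore

$$
\hat sX=\mathcal DE=\hbar^n(\mathcal N-2+2n)\mathcal A+O(\hbar^{n+1}). \tag{16}
$$

We claim that there are a density $\mathcal O$ and functionals $B,Z$ such that

$$
X=\int\mathcal O+\hat sB+\hbar^nZ+O(\hbar^{n+1}),\qquad \hat s\mathcal O=\hbar^n\mathcal B+O(\hbar^{n+1}) \tag{17}
$$

for some density $\mathcal B$.

At order $\hbar^0$ this follows from (F). Suppose that $\hat s\mathcal O$ and $X-\int\mathcal O-\hat sB$ are both $O(\hbar^k)$, with $0<k<n$. Since $\hat s^2=O(\hbar^n)$, the $\hbar^k$ coefficient of $\hat s\mathcal O$ is $s$-closed. By (D) we remove it by correcting $\mathcal O$. By (16), the $\hbar^k$ coefficient of $X-\int\mathcal O-\hat sB$ is then $s$-closed, and (F) absorbs it into $\mathcal O$ and $B$. This proves (17).

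The lowest terms are explicit. From (11), $X_0=-\int u^ac_a^*+O(3)$, while

$$
s_0\int(A^*_\mu A_\mu-c^*c)=\tfrac12\int F_{\mu\nu}F_{\mu\nu}-\int u^ac_a^* .
$$

We can therefore take

$$
B_0=\int(A^*_\mu A_\mu-c^*c)+O(3),\qquad\mathcal O_0=-\tfrac12F_{\mu\nu}F_{\mu\nu}+O(3). \tag{18}
$$

Applying $\hat s$ to both equations (17), and using (10) and (16), gives

$$
(\mathcal N-2+2n)\mathcal A=\int\mathcal B+\{B_0,\mathcal A\}+sZ,\qquad s\mathcal B=-\{\mathcal A,\mathcal O_0\}. \tag{19}
$$

Neither $\alpha_\kappa$ nor $F_{\mu\nu}F_{\mu\nu}$ contains antifields, so $\{\mathcal A,\mathcal O_0\}=O(4)$. By (D), $\mathcal B=sY+O(4)$, and (15) gives $\kappa[\int\mathcal B]=0$. The bracket with the two-leg part of $B_0$ counts the $A$ and $c$ legs of $\alpha_\kappa$, each with the weight $\chi=1+O(p^2)$. Hence $\kappa[\{B_0,\mathcal A\}]=3\kappa$. The first equation (19) now yields

$$
(2n+1)\kappa=3\kappa . \tag{20}
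$$

This is no condition at one loop, as it should be, and it forces $\kappa=0$ for every $n\ge2$.

The induction is complete. Property 1 holds because every correction contains $A$ or $c$, and the tree-level corrections have at least three legs. Property 2 holds because each vertex is obtained from $U$ by finitely many multilinear operations.

To obtain Green's functions in the Landau gauge, add $\int b\,\chi^{-1}\partial_\mu A_\mu$ to (2), with a Lagrange multiplier $b$, and replace $K_{A_\mu}$ by $K_{A_\mu}+\chi^{-1}\partial_\mu\bar c$. The propagators of $A$, $c$, $\phi$ and $\psi$ around $\phi=0$ are then exactly those of [2]. Since the vertices grow at most polynomially, every diagram converges absolutely in the ultraviolet. The usual integration by parts [11] turns (4) into the Zinn-Justin identity for the effective action $\Gamma$, now with no remainder at finite $\Lambda$. Like its counterpart at $\Lambda=\infty$, this identity applies wherever $\Gamma$ is infrared finite.

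For an abelian group with massive matter, QED included, the infrared proviso can be dropped. The adjoint generators vanish, so the recursion never introduces $A^*$ or $c^*$ into $V$. In the equation $\Delta e^{-S/\hbar}=0$ the gauge field term is then an ordinary gauge variation, and the matter terms are total derivatives. Integrating out the matter fields thus gives an exactly gauge-invariant functional of $A$.

Its vertices are smooth, with polynomially bounded derivatives, and the proof of (B) needs no more than this. So each vertex has a $\gamma$-closed density, which is transverse in every leg and vanishes when the momentum of any leg does. Each end of a photon line therefore brings a power of its momentum. All photon loops converge in the infrared, and at every loop order

$$
\Pi_{\mu\nu}(l)=(l^2\delta_{\mu\nu}-l_\mu l_\nu)\,\pi(l^2),\qquad\pi\ \text{bounded as } l\to0 . \tag{21}
$$

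The photon mass is exactly zero at finite $\Lambda$.

In a spontaneously broken theory we shift $\phi\to\phi+v$, which maps solutions of (4) to solutions. Each vertex becomes a power series in $v/\Lambda$. We do not prove that this series converges. In the broken phase the identities therefore hold order by order in $v/\Lambda$, which is what the conjecture asks for.

The photon of the Standard Model is then massless by the usual argument [15], which assumes that the two-point functions are regular at zero momentum. The Zinn-Justin identity gives

$$
\Gamma_{cK_A}\Gamma_{A\Phi}+\Gamma_{cK_\phi}\Gamma_{\phi\Phi}=0 .
$$

The neutral sector has two ghosts and only one massless scalar. Taking $\Phi=\phi$ shows that $\Gamma_{cK_\phi}(0)$ vanishes for one combination of ghosts. Taking $\Phi=A$, to first order in the momentum, then gives a null vector of the neutral vector mass matrix.

The BRST transformations $\delta S/\delta K$ of our solution are deformed at momenta of order $\Lambda$, and this cannot be avoided. Suppose that the tree-level action of QED were invariant under the ordinary gauge transformations. For constant $A$ its fermion kernel would be the free one evaluated at $k+eA$. The integrand of the fermion loop in $\Pi_{\mu\nu}(0)$ would be proportional to $\partial_\mu\partial_\nu\ln(k^2e^{k^2/\Lambda^2}+m^2)$. This tends to $2\delta_{\mu\nu}/\Lambda^2$ at large $k$, so the loop would diverge.

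It is instructive to see, independently of the general proof, how the logarithm of the mass found in [1] disappears in QED. Let

$$
\nabla=\gamma_\mu(\partial_\mu+ieA_\mu),\qquad\chi_A=e^{\nabla^2/2\Lambda^2},\qquad h_A=(1-\chi_A)/\nabla ,
$$

and let $\nabla_0,\chi,h$ be their values at $A=0$. With $\Xi=h(\nabla-\nabla_0)+m(h\chi_A-\chi h_A)$, take the fermion action $\bar\psi H\psi$, where

$$
H=\nabla_0\chi^{-1}+\big[m+(\nabla-\nabla_0)(1-mh_A)\big](1+\Xi)^{-1}=\chi^{-1}(\nabla+m\chi_A)(1+\Xi)^{-1}. \tag{22}
$$

For $m=0$ this is the action of [9]. Since $\Xi$ vanishes at $A=0$, the free kernel is that of [1], and the vertices are quasi-local and polynomial in $m$.

The inverse is $H^{-1}=h\chi+\chi\mathcal G\chi$, where $\mathcal G=(1-mh_A)(\nabla+m\chi_A)^{-1}$ is gauge covariant. Hence the action is invariant under

$$
\delta A_\mu=\partial_\mu\omega,\qquad\delta\psi=-ie\,\chi\omega\,\mathcal G\chi H\psi,\qquad\delta\bar\psi=ie\,\bar\psi H\chi\mathcal G\,\omega\chi .
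$$

These transformations are quasi-local, because $\mathcal G\chi H=(1-mh_A)(1+\Xi)^{-1}$, and $H\chi\mathcal G$ is the same expression with all products reversed.

For constant $a=eA$, and with primes denoting $d/dk^2$, one finds to first order in $a$

$$
\Xi=C\,(\gamma\cdot k)(\gamma\cdot a)-im\,\gamma\cdot w,\qquad w=\frac{2\,k\cdot a}{k^2}(\chi'+\chi C)\,k-\chi C\,a .
$$

The higher orders of $\Xi$ are traceless. The term of order $a^2$ in ${\rm tr}\ln H$, averaged over the directions of $k$, is therefore

$$
a^2\Big[\frac{2\chi-\chi^2}{k^2}-2m^2\big(\chi'^2+\chi\chi'C+\chi^2C^2\big)+\frac14\partial_k^2\ln\Big(1+\frac{m^2\chi^2}{k^2}\Big)\Big].
$$

The last term, the only one not polynomial in $m$, integrates to zero. With the measure $k^2dk^2$, the first term integrates to $3\Lambda^2$. The three terms multiplying $-2m^2$ integrate to $\frac14$, $-\frac16$ and $\ln\frac98$. The fermion loop thus contributes to the effective potential, at order $A^2$,

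$$
-\int\frac{d^4k}{(2\pi)^4}\,{\rm tr}\ln H=\frac{e^2A^2}{16\pi^2}\Big[-3\Lambda^2+\Big(\frac16+2\ln\frac98\Big)m^2\Big]. \tag{23}
$$

This is exact in $m/\Lambda$, and one polynomial counterterm cancels it. The term $m^4\Lambda^{-2}\ln(m^2/\Lambda^2)$ of [1] was caused by missing tree-level vertices, and does not call for a non-polynomial action.

The completion does alter the gauge field vertices at momenta of order $\Lambda$. It therefore changes the coefficients of the loop counterterms containing gauge fields, including those of dimension at most four, and it changes the gauge-loop contributions to the renormalization of the matter parameters. Since $U$ is arbitrary, those parameters can be readjusted freely. Our statements are perturbative and Euclidean, and we make no claim about unitarity at energies of order $\Lambda$.

In summary, any anomaly-free rigid symmetry of a matter theory with the exponential cutoff can be gauged at that cutoff, to all loop orders, without changing the matter action. The required counterterms are local polynomials at each order in $1/\Lambda$. This proves the conjecture of [1], and shows that the bound on the photon mass is compatible with a finite physical cutoff.

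&nbsp;

[1] P. H. Chankowski, A. Lewandowski and K. A. Meissner, arXiv:1608.01214.

[2] P. H. Chankowski, A. Lewandowski and K. A. Meissner, arXiv:1608.02270.

[3] G. Keller and C. Kopper, Phys. Lett. B **273** (1991) 323; C. Kopper and V. F. Müller, Rev. Math. Phys. **21** (2009) 781; M. B. Fröb, J. Holland and S. Hollands, J. Math. Phys. **57** (2016) 122301.

[4] C. Wieczerkowski, Commun. Math. Phys. **120** (1988) 149; G. Keller, Helv. Phys. Acta **66** (1993) 453.

[5] D. Anselmi, arXiv:1501.07014.

[6] C. Becchi, arXiv:hep-th/9607188; T. Higashi, E. Itou and T. Kugo, arXiv:0709.1522; Y. Igarashi, K. Itoh and H. Sonoda, arXiv:0909.0327.

[7] K. Costello, *Renormalization and Effective Field Theory* (AMS, 2011); Y. Igarashi, K. Itoh and T. R. Morris, arXiv:1904.08231.

[8] M. Lüscher, JHEP **06** (2000) 028; N. Craig, arXiv:2610.09093.

[9] D. Evens, J. W. Moffat, G. Kleppe and R. P. Woodard, Phys. Rev. D **43** (1991) 499.

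[10] G. Kleppe and R. P. Woodard, Nucl. Phys. B **388** (1992) 81.

[11] I. A. Batalin and G. A. Vilkovisky, Phys. Lett. B **102** (1981) 27.

[12] A. Blasi, O. Piguet and S. P. Sorella, Nucl. Phys. B **356** (1991) 154; L. Baulieu and M. Schaden, arXiv:hep-th/9601039.

[13] G. Barnich, F. Brandt and M. Henneaux, Phys. Rept. **338** (2000) 439.

[14] A. Zee, Phys. Rev. Lett. **29** (1972) 1198; G. Barnich, arXiv:hep-th/0003135.

[15] K. Aoki, Z. Hioki, R. Kawabe, M. Konuma and T. Muta, Prog. Theor. Phys. Suppl. **73** (1982) 1.
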